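\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\bs}{\par\bigskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Si}{\Sigma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\M}{\widetilde{M}}
\newcommand{\Vt}{\widetilde{V}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\JC}{{\rm JC}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\simto}{\buildrel\sim\over\longrightarrow}
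\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[Direct proofs of Thom-Sebastiani theorems]
{Direct proofs of the Thom-Sebastiani theorems\\for multiplier ideals and filtered $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give short proofs of the two Thom-Sebastiani theorems of Maxim, Saito and Sch\"urmann, in both the algebraic and the analytic case. The formula for multiplier ideals is obtained by comparing Taylor coefficients on a product of two resolutions, without $\D$-modules, vanishing theorems or the summation formula. For filtered holonomic $\D$-modules, one explicit residue formula replaces the theory of compatible filtrations.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $f_1,f_2$ be non-constant functions on $Y_1,Y_2$, which are either smooth complex algebraic varieties or connected complex manifolds. We write
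$$Y:=Y_1\times Y_2,\q f(y_1,y_2):=f_1(y_1)+f_2(y_2),\q X:=f^{-1}(0),\q X_a:=f_a^{-1}(0).$$
Let $\Si\subset X$ and $\Si_a\subset X_a$ be the singular loci, defined by the vanishing of $df$ and $df_a$. We can arrange that $\Si=\Si_1\times\Si_2$ by shrinking each $Y_a$ around $X_a$. Denote by $\J(\al X)$ the {\it multiplier ideals} of $X$, and by $\G(\al X)=\J((\al-\ep)X)/\J(\al X)$ their graded quotients, see (2.1) below. The first aim of this paper is an elementary proof of the following theorem of Maxim, Saito and Sch\"urmann \cite[Theorem 1]{MSS}.
\msn
{\bf Theorem~1.} {\it Assume $\Si=\Si_1\times\Si_2$. For $\al\in(0,1)$ we have
$$\J(\al X)=\sum_{\al_1+\al_2=\al}\J(\al_1X_1)\boxtimes\J(\al_2X_2)\q\hbox{in}\,\,\,\OO_Y,
\leqno(1)$$
and multiplication induces an isomorphism of $\OO_X$-modules
$$\bigoplus_{\al_1+\al_2=\al}\G(\al_1X_1)\boxtimes\G(\al_2X_2)\simto\G(\al X).
\leqno(2)$$
In both formulas it suffices to take $\al_1,\al_2\in(0,\al)$.}
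\ms
Let $\JC(X)$ be the set of $\al$ with $\G(\al X)\ne0$, and $\lct(X)$ its minimum. Since $1\in\JC(X)$, and an external product of nonzero coherent sheaves is nonzero, (2) gives the following, as in \cite{MSS}.
\msn
{\bf Corollary~1.} {\it If $\Si=\Si_1\times\Si_2$ and the $X_a$ are nonempty, then $\JC(X)$ and $\JC(X_1)+\JC(X_2)$ have the same intersection with $(0,1)$, and $\lct(X)=\min\{1,\lct(X_1)+\lct(X_2)\}$.}
\ms
The last equality is older, see \cite[8.21]{Ko}. Two arguments for Theorem~1 appear in \cite{MSS}. One goes through the microlocal $V$-filtration and the comparison theorem of Budur and Saito \cite{BS}. The other, due to Musta\c{t}\v{a} and sketched in \cite[Remark 2.7]{MSS}, starts from the summation formula (\cite{Mu}, see also \cite{JM}, \cite{Ta}). It applies a Bertini type theorem to reach $c_1f_1+c_2f_2$ with $c_1,c_2$ general, and then removes the constants by a resolution and a $\C^*$-action. Our proof uses only Hironaka's resolution, the theorems of Parseval and Fubini, Krull's intersection theorem, and the exactness of $\boxtimes$. On a product of resolutions $f$ is a sum of two monomials, so membership in $\J(\al X)$ means that certain Taylor coefficients vanish. The rest is finite-dimensional linear algebra.
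\sk
The second aim is the corresponding theorem for vanishing cycles. For a holonomic filtered $\D_Y$-module $(M,F)$, let $(M_f,F)$ be its direct image under the graph embedding, with the filtration $V$ of Kashiwara \cite{Ka} and Malgrange \cite{Ma}. Put
$$\varphi_f^{(\al)}(M,F):=\Gr_V^{\al}(M_f,F)\q(\al\in(-1,0]),\q\q F[-1]_p:=F_{p+1}.$$
\msn
{\bf Theorem~2.} {\it For $a=1,2$, let $(M_a,F)$ be a holonomic filtered $\D_{Y_a}$-module satisfying conditions {\rm(A1--3)} of $(1.1)$ with respect to $f_a$. Set $(M,F):=(M_1,F)\boxtimes(M_2,F)$. After shrinking $Y_a$ around $X_a$, there are canonical isomorphisms of filtered $\D_Y$-modules for $\al\in(-1,0]$
$$\aligned\varphi_f^{(\al)}(M,F)\,\cong&\bigoplus_{\al_1+\al_2=\al}\varphi_{f_1}^{(\al_1)}(M_1,F)\boxtimes\varphi_{f_2}^{(\al_2)}(M_2,F)\\
&\oplus\bigoplus_{\al_1+\al_2=\al-1}\varphi_{f_1}^{(\al_1)}(M_1,F)\boxtimes\varphi_{f_2}^{(\al_2)}(M_2,F[-1]),\endaligned
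\leqno(3)$$
where $\al_1,\al_2\in(-1,0]$. If $M_a=\OO_{Y_a}$, it is enough to shrink so that $\Si=\Si_1\times\Si_2$.}
\ms
Conditions (A1--3) are the hypotheses of \cite[Theorem 1.2]{MSS}. They hold for Hodge modules, in particular for $\OO_{Y_a}$, see \cite{Sa1}. So Theorem~2 contains \cite[Theorem 2]{MSS}. We deduce it from the microlocal statement, Theorem~(1.2) below, which contains \cite[Theorem 1.2]{MSS}.
\sk
The isomorphism is induced by a multiplication map taken from \cite[4.1]{Sa2} and \cite{MSS}. The difficulty is to control $F$ and $V$ simultaneously. In \cite{MSS} this is done with a bifiltered short exact sequence, the compatibility of six filtrations, a limit argument, and the criterion \cite[1.2.12]{Sa1} for bistrictness. All of this is replaced here by the formula (1.4.1), which recovers each component of an element from its image under multiplication. Other approaches, based on Verdier specialization, are given by Saito \cite{Sa3} for mixed Hodge modules and by Descombes and Scholbach \cite{DS} for motivic sheaves. They keep track of further structures, such as weights, which we do not consider.
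\sk
Section~1 contains the proof of Theorem~2, and Section~2 that of Theorem~1. The two sections are independent. In both we argue on stalks, and use that the external product $\boxtimes$ of $\OO$-modules is exact in each variable. (In the analytic case this comes from the flatness of the projections of a product of complex spaces.)
\bs\bs
\centerline{\bf 1. Thom-Sebastiani theorem for filtered $\D$-modules}
\bsn
After recalling the standard facts on microlocalization, we state Theorem~(1.2) and derive it from two lemmas.
\msn
{\bf 1.1.~Algebraic microlocalization.} In this subsection $f$ is any non-constant function on $Y$, and $M$ is a holonomic left $\D_Y$-module with a good filtration $F$. Following \cite{Sa2} and \cite{MSS}, put
$$M_f:=M[\dd_t]\,\subset\,\M:=M[\dd_t,\dd_t^{-1}],\q\q F_p\M:=\bigoplus_{j\in\Z}(F_{p-j}M)\,\dd_t^j,$$
with the induced filtration $F$ on $M_f$. The operators $t$ and $\dd_{y_i}$ act by
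$$t(m\dd_t^j)=fm\,\dd_t^j-jm\,\dd_t^{j-1},\q\dd_{y_i}(m\dd_t^j)=(\dd_{y_i}m)\dd_t^j-(\dd_{y_i}f)m\,\dd_t^{j+1}.
\leqno(1.1.1)$$
Set $\theta:=\dd_tt$. It commutes with $\D_Y$, and $\theta\dd_t=\dd_t(\theta-1)$.
\sk
A decreasing filtration indexed by $\R$ will be called {\it discrete} if it is left-continuous and its jumps lie, locally on $Y$, in finitely many classes modulo $\Z$. Since $M$ is holonomic, $M_f$ has a unique exhaustive discrete filtration $V$ with the following properties (\cite{Ka}, \cite{Ma}, see also \cite{MM}). Each $V^{\al}$ is locally finitely generated over the ring $\D_Y[t,\theta]$. We have $\dd_tV^{\al}\subset V^{\al-1}$ and $tV^{\al}\subset V^{\al+1}$, the latter with equality for $\al\gg0$. Finally,
\msn
(E)\q each element of $\Gr_V^{\al}$ is killed by a polynomial in $\theta$ whose roots all have real part $\al$.
\msn
(Analytic functions of $t$ are not needed, since $t-f$ is locally nilpotent on $M_f$. In \cite{MSS} the roots in (E) are assumed to be real.) Outside $f^{-1}(0)$ we have $V^{\al}M_f=M_f$ for all $\al$.
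\sk
The {\it microlocal $V$-filtration} is the increasing union
$$V^{\al}\M:=\bigcup_{k\ges0}\dd_t^{-k}V^{\al-k}M_f.$$
It is an exhaustive discrete filtration by $\D_Y[\theta,\dd_t^{-1}]$-modules satisfying (E), and
$$\dd_tF_p\M=F_{p+1}\M,\q\q\dd_tV^{\al}\M=V^{\al-1}\M.
\leqno(1.1.2)$$
By (E), the map $\dd_t:\Gr_V^{\al}M_f\to\Gr_V^{\al-1}M_f$ is bijective for $\al<1$. Therefore
$$V^0\M=\sum_{k\ges0}\dd_t^{-k}V^0M_f,
\leqno(1.1.3)$$
$$M_f\cap V^{\al}\M=V^{\al}M_f,\q\q\Gr_V^{\al}M_f\simto\Gr_V^{\al}\M\q\q(\al<1).
\leqno(1.1.4)$$
\sk
Write $F_pV^{\al}$ for $F_p\cap V^{\al}$. The conditions in Theorem~2 are as follows.
\msn
(A1)\q $\Gr^F\Gr_V^{\al}M_f$ is coherent over $\Gr^F\D_Y$ for $\al\in[0,1]$.
\sk\noindent
(A2)\q $tF_pV^{\al}M_f=F_pV^{\al+1}M_f$ for $\al>0$ and all $p$.
\sk\noindent
(A3)\q $\dd_tF_p\Gr_V^{\al}M_f=F_{p+1}\Gr_V^{\al-1}M_f$ for $\al<1$ and all $p$.
\msn
We need two consequences, both noted in \cite[1.1]{MSS}. First, $F_p\Gr_V^{\al}\M$ is the union of the $\dd_t^{-k}F_{p+k}\Gr_V^{\al-k}M_f$. So (A3) is equivalent to
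$$\Gr_V^{\al}(M_f,F)\simto\Gr_V^{\al}(\M,F)\q(\al<1).
\leqno(1.1.5)$$
Second, (A1--2) imply that at a point of $f^{-1}(0)$
$$\hbox{$V^0\M$ is finitely generated over $\D_Y[\dd_t^{-1}]$.}
\leqno(1.1.6)$$
Indeed, on $M_f$ these conditions show that $\Gr^F(V^0/V^2)$ is finitely generated over $\Gr^F\D_Y$, and that $F_pV^2\subset tF_pV^0$. Take $L:=\D_YF_qV^0$ with $q$ large. Then for every $p$ the finite $\OO_Y$-module $K:=F_pV^0/F_pL$ satisfies $K=tK$. As $t-f$ is nilpotent on $K$, we get $K=fK$, and $K=0$ by Nakayama's lemma. So $V^0M_f=L$, and (1.1.3) gives (1.1.6).
\ms
We return to $f=f_1+f_2$ and $M=M_1\boxtimes M_2$, with $F_pM=\sum_qF_qM_1\boxtimes F_{p-q}M_2$. Let $\M_a$ be formed with respect to $f_a$. Define the multiplication $\M_1\boxtimes\M_2\to\M$ by
$$(m_1\dd_t^i)*(m_2\dd_t^j):=(m_1\boxtimes m_2)\,\dd_t^{i+j},$$
and write $N_1*N_2$ for the image of $N_1\boxtimes N_2$. This map is surjective, and $F_p\M=\sum_qF_q\M_1*F_{p-q}\M_2$. By (1.1.1) it is $\D_Y$-linear, and
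$$\dd_t(n_1*n_2)=\dd_tn_1*n_2=n_1*\dd_tn_2,\q\theta(n_1*n_2)=\theta n_1*n_2+n_1*\theta n_2.
\leqno(1.1.7)$$
Let $C_a\subset Y_a$ be the set of points at which $df_a$ lies in the characteristic variety of $M_a$.
\msn
{\bf Theorem~1.2.} {\it Assume that $(M_1,F)$, $(M_2,F)$ satisfy {\rm(A1--3)}, and that
$$X\cap(C_1\times C_2)\subset X_1\times X_2.
\leqno(1.2.1)$$
Let $I\subset\R$ be any set of representatives of $\R/\Z$. Then for each $\al\in\R$, multiplication induces an isomorphism of filtered $\D_Y$-modules
$$\mu:\bigoplus_{\be\in I}\Gr_V^{\be}(\M_1,F)\boxtimes\Gr_V^{\al-\be}(\M_2,F)\simto\Gr_V^{\al}(\M,F).
\leqno(1.2.2)$$
Moreover $(M,F)$ satisfies {\rm(A3)}.}
\msn
{\bf Note.} Condition (1.2.1) can always be achieved by shrinking. The canonical $1$-form vanishes on every subvariety of a conic Lagrangian variety (see \cite[8.3]{KS}), and the section $df_a$ pulls it back to $df_a$. So $f_a$ is locally constant on $C_a$, and we may remove the closed set $C_a\setminus X_a$ from $Y_a$. If $M_a=\OO_{Y_a}$, then $C_a$ is the critical locus of $f_a$, and (1.2.1) means $\Si=\Si_1\times\Si_2$.
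\ms
The first lemma does not involve $F$. It is a step in \cite{MSS} as well, and its proof is the usual uniqueness argument for $V$-filtrations.
\msn
{\bf Lemma~1.3.} {\it Under the assumptions of Theorem~$(1.2)$, $V^{\al}\M$ is equal to}
$$U^{\al}:=\sum_{\be\in\R}V^{\be}\M_1*V^{\al-\be}\M_2.$$
\noindent
{\it Proof.} We first work at a point of $X_1\times X_2$. By (1.1.7), $U$ is an exhaustive discrete filtration by $\D_Y[\theta,\dd_t^{-1}]$-modules satisfying (E), with $\dd_tU^{\al}=U^{\al-1}$. By (1.1.6), $V^0\M_1*V^0\M_2$ is finitely generated over $\D_Y[\dd_t^{-1}]$. Since $U^0\subset\dd_t(V^0\M_1*V^0\M_2)$, it follows that $U^0$ lies in some $V^{\ga}\M$. Conversely, $V^0\M$ is finitely generated over $\D_Y[\theta,\dd_t^{-1}]$ by (1.1.3), so it lies in some $U^{\ga}$. Applying powers of $\dd_t$, we find $c>0$ with
$$U^{\al+c}\subset V^{\al}\M,\q\q V^{\al+c}\M\subset U^{\al}\q\q(\forall\,\al\in\R).$$
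Let $n\in U^{\al}$. By (E) for $U$, there is a polynomial $b$, with all roots of real part $\ges\al$, such that $b(\theta)n\in U^{\al+c}\subset V^{\al}\M$. By (E) for $V$, $b(\theta)$ is injective on $\M/V^{\al}\M$. Hence $n\in V^{\al}\M$. Exchanging $U$ and $V$ gives the other inclusion.
\sk
At a point $y=(y_1,y_2)\notin X_1\times X_2$, one of the $\M_a$ has constant filtration $V$, so $U^{\al}=\M$. We must check that $V^{\al}\M=\M$, which is clear if $y\notin X$. Otherwise we may assume $y_1\notin C_1$ by (1.2.1). Then each $m_1\in M_1$ is killed by some $P\in\D_{Y_1}$ whose principal symbol is nonzero at $df_1(y_1)$. By (1.1.1), $m:=m_1\boxtimes m_2\in\M$ is killed by the operator obtained from $P$ by substituting $\dd_{y_i}+(\dd_{y_i}f_1)\dd_t$ for $\dd_{y_i}$. As a polynomial in $\dd_t$, this operator has a unit of $\OO_Y$ as leading coefficient. So $m\in\dd_t^{-1}\D_Y[\dd_t^{-1}]\,m$, and $m\in V^{\ga}\M$ implies $m\in V^{\ga+1}\M$. Thus $m$ lies in every $V^{\ga}\M$. Such elements generate $\M$ over $\OO_Y[\dd_t,\dd_t^{-1}]$, and the lemma follows.
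\msn
{\bf Lemma~1.4.} {\it For $p\in\Z$ and $\al\in\R$, multiplication induces an injection}
$$\nu:\bigoplus_{\be\in I,\,q\in\Z}\Gr^F_q\Gr_V^{\be}\M_1\boxtimes\Gr^F_{p-q}\Gr_V^{\al-\be}\M_2\longrightarrow\Gr^F_p\Gr_V^{\al}\M.$$
\noindent
{\it Proof.} The map exists by Lemma~(1.3). Fix $(\be,q)$, and set
$$Q_1:=\M_1/(F_{q-1}+V^{>\be}),\q\q Q_2:=\M_2/(F_{p-q-1}+V^{>\al-\be}).$$
We have $\Gr^F_q\Gr_V^{\be}\M_1\subset Q_1$: if $n\in F_qV^{\be}$ equals $u+v$ with $u\in F_{q-1}$ and $v\in V^{>\be}$, then $u\in V^{\be}$ and $v\in F_q$. The same holds for $Q_2$. By the exactness of $\boxtimes$, the summand indexed by $(\be,q)$ is therefore a submodule of $Q_1\boxtimes Q_2$.
\sk
Define an $\OO_Y$-linear {\it residue map} $\rho:\M\to Q_1\boxtimes Q_2$ by
$$\rho(n_1*n_2)=\sum_{k\in\Z}\,[\dd_t^kn_1]\boxtimes[\dd_t^{-k}n_2].
\leqno(1.4.1)$$
To be precise, we send $(m_1\boxtimes m_2)\dd_t^j$ to $\sum_k[m_1\dd_t^k]\boxtimes[m_2\dd_t^{j-k}]$. This sum is finite, since $F$ is exhaustive, and it is bilinear over $\OO_{Y_1},\OO_{Y_2}$. So it defines $\rho$ on $\M=\bigoplus_j(M_1\boxtimes M_2)\dd_t^j$, and (1.4.1) follows by linearity.
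\sk
Take $n_a\in F_{p_a}V^{\al_a}\M_a$. By (1.1.2), the $k$-th term of (1.4.1) vanishes unless
$$p_1+k\ges q,\q p_2-k\ges p-q,\q\q\al_1-k\les\be,\q\al_2+k\les\al-\be.
\leqno(1.4.2)$$
These inequalities imply $p_1+p_2\ges p$ and $\al_1+\al_2\les\al$. So $\rho$ kills $F_{p-1}\M$, and it kills $V^{>\al}\M$ by Lemma~(1.3). Hence $\rho$ is defined on $\Gr^F_p\Gr_V^{\al}\M$. If $p_1+p_2=p$ and $\al_1+\al_2=\al$, all four inequalities must be equalities. If moreover $\al_1\in I$, this forces $k=0$ and $(\al_1,p_1)=(\be,q)$. Thus $\rho\circ\nu$ is the projection onto the summand indexed by $(\be,q)$. As $(\be,q)$ was arbitrary, $\nu$ is injective.
\msn
{\bf 1.5.~Proofs of Theorems~(1.2) and 2.} By Lemma~(1.3), $\mu$ is a well-defined filtered morphism. It is surjective, because (1.1.7) allows us to move any index $\be$ into $I$. Let $S$ be its source. The source of $\nu$ surjects onto $\Gr^F_pS$, so $\Gr^F\mu$ is injective by Lemma~(1.4). The filtration $F$ on $S$ is exhaustive, and it is locally bounded below by (1.1.2) and (1.1.5) for the $M_a$. Hence $\mu$ is injective and strict. This proves (1.2.2).
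\sk
To get (A3), let $\al<1$ and take $I=[0,1)$. For $\be\in I$, write $\al-\be=\ga-k$ with $\ga\in[0,1)$ and $k\in\Z$. Then $k=\be+\ga-\al>-1$, so $k\ges0$. By (1.2.2), and by (1.1.5) for the $M_a$, the module $F_p\Gr_V^{\al}\M$ is generated by the classes of elements $\dd_t^k(n_1*n_2)\in F_pV^{\al}\M$ with $k\ges0$ and $n_a\in M_a[\dd_t]$. These elements belong to $M_f$, hence to $F_pV^{\al}M_f$ by (1.1.4). So (1.1.5) holds for $M$, and Theorem~(1.2) is proved.
\sk
Now let $\al\in(-1,0]$ and $I=(-1,0]$. If $\be\ges\al$, then $\al-\be\in(-1,0]$. If $\be<\al$, then $\al-1-\be\in(-1,0]$, and we use
$$\dd_t:\Gr_V^{\al-\be}(\M_2,F)\simto\Gr_V^{\al-1-\be}(\M_2,F[-1]).$$
This puts (1.2.2) in the form of \cite[Theorem 1.2]{MSS}. Applying (1.1.5) to $M_1$, $M_2$ and $M$, we obtain (3).
\ms
Lemma~(1.4) also gives the formula behind the Thom-Sebastiani theorem for microlocal multiplier ideals, \cite[(2.2.3)]{MSS}. Take $M=\OO_Y$, with $F$ jumping at $p=-\dim Y$. Let $\Vt$ be the filtration induced by $V$ on $\Gr^F_p\M=\OO_Y$, and similarly for $Y_1,Y_2$.
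\msn
{\bf Corollary~1.6.} {\it If $\Si=\Si_1\times\Si_2$, then $\Vt^{\al}\OO_Y=\sum_{\be}\Vt^{\be}\OO_{Y_1}\boxtimes\Vt^{\al-\be}\OO_{Y_2}$ for all $\al\in\R$.}
\msn
{\it Proof.} Let $W^{\al}$ be the right-hand side. By (1.1.2) and (1.1.7), it is the image in $\Gr^F_p\M$ of the sum of the $F_qV^{\be}\M_1*F_{p-q}V^{\al-\be}\M_2$ for $\be\in I$, $q\in\Z$. So $W^{\al}\subset\Vt^{\al}$, and $\nu$ is a surjection onto $\Gr_W^{\al}$ followed by the natural map $\Gr_W^{\al}\to\Gr_{\Vt}^{\al}$. The latter is thus injective for every $\al$. Since $W$ is exhaustive and discrete, $W=\Vt$.
\bs\bs
\centerline{\bf 2. Thom-Sebastiani theorem for multiplier ideals}
\bsn
We now prove Theorem~1. Multiplier ideals commute with analytification, so we may work with complex manifolds.
\msn
{\bf 2.1.~Multiplier ideals and Taylor coefficients.} By definition, $g\in\J(\al X)$ if $|g|^2|f|^{-2\al}$ is locally integrable. These ideals decrease with $\al\in\R$ and are right-continuous. Locally their jumps lie in $\frac1m\Z_{>0}$ for some $m$, see \cite{La}. In the definition of $\G(\al X)$ one takes $0<\ep\ll1$.
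\sk
For $u,N\in\N^n$ with $N\ne0$, put
$$w_N(u):=\min_{N_i>0}\,(u_i+1)/N_i.$$
Then $|x^u|^2|x^N|^{-2\be}$ is integrable on a polydisc centered at $0$ if and only if $\be<w_N(u)$. We use two facts about a convergent power series $G=\sum c_ux^u$.
\msn
(a)\q Let $h\ges0$ depend only on the $|x_i|$. If $|G|^2h$ is integrable on a small polydisc centered at $0$, then so is $|x^u|^2h$ whenever $c_u\ne0$. This is Parseval's formula.
\sk\noindent
(b)\q $G$ lies in the ideal generated by finitely many of the $x^u$ with $c_u\ne0$. Indeed, only finitely many of these monomials are minimal for divisibility.
\ms
Fix $y=(y_1,y_2)\in X_1\times X_2$. Let $(R_a,\mm_a)$ and $R$ be the local rings of $Y_a$ and $Y$ at $y_a$ and $y$. Write $J_a^{\be}\subset R_a$ and $J^{\al}\subset R$ for the stalks of $\J(\be X_a)$ and $\J(\al X)$.
\sk
By a {\it functional} on $R_a$ we mean a linear form vanishing on a power of $\mm_a$, that is, a linear combination of partial derivatives at $y_a$. A functional $\la_1$ on $R_1$, applied in the first group of variables, maps $R$ to $R_2$. Likewise $\la_2$ maps $R$ to $R_1$, and $\la_1\la_2g=\la_2\la_1g$ for $g\in R$.
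\sk
By \cite{Hi}, there is a proper modification $\pi_a$ of a neighborhood of $y_a$, with smooth source, such that each $z\in\pi_a^{-1}(y_a)$ is the center of coordinates $x$ in which $f_a\circ\pi_a=x^N$ with $N\ne0$. (A unit factor can be absorbed into one coordinate.) Fix such coordinates for each $z$, and a nowhere vanishing holomorphic top form $\omega_a$ near $y_a$. For $g\in R_a$, expand
$$\pi_a^*(g\,\omega_a)=\sum_u\ell_{z,u}(g)\,x^u\,dx_1\wedge\cdots\wedge dx_n.$$
The $\ell=\ell_{z,u}$ are functionals. We call them the {\it coefficients}, and give them the {\it weights} $w(\ell):=w_N(u)$. Since $\pi_a$ is proper, integrability near $y_a$ can be tested near each $z$. So (a) and (b) give
$$J_a^{\be}=\{g\in R_a\mid\ell(g)=0\,\,\,\hbox{for all coefficients $\ell$ with}\,\,\,w(\ell)\les\be\}.
\leqno(2.1.1)$$
\msn
{\bf Lemma~2.2.} {\it Let $x,x'$ be two groups of variables, $s=x^N$ and $s'=x'^{N'}$ non-constant monomials, and $\al\in(0,1)$. For a convergent power series $G(x,x')$, the function $|G|^2|s+s'|^{-2\al}$ is integrable near $0$ if and only if $w_N(u)+w_{N'}(v)>\al$ for every monomial $x^ux'^v$ occurring in $G$.}
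\msn
{\it Proof.} Put $h:=\max(|s|,|s'|)$, $w:=w_N(u)$, $w':=w_{N'}(v)$. Assume integrability. Since $|s+s'|\les2h$, it follows from (a) that $|x^ux'^v|^2h^{-2\al}$ is integrable on a polydisc of radius $<1$. Let $i,j$ be indices at which the minima $w,w'$ are attained. On the part of the polydisc where $|x_i|^{N_i}<r$ and $|x'_j|^{N'_j}<r$, we have $h<r$. So for small $r$, the integral over this part is at least a positive constant times $r^{2(w+w'-\al)}$. This integral tends to $0$ with $r$, whence $w+w'>\al$.
\sk
For the converse we may assume $G=x^ux'^v$, by (b). Write $\al=\be+\be'$ with $0\les\be<w$ and $0\les\be'<w'$. Let $dA$ be the area measure on $\C$. For $ss'\ne0$ we have, with $C$ depending only on $\al$,
$$\int_{|c|<1/2}|cs+s'|^{-2\al}\,dA(c)\,\les\,Ch^{-2\al}\,\les\,C|s|^{-2\be}|s'|^{-2\be'}.$$
Indeed, if $|s|\les|s'|$, then $|cs+s'|\ges h/2$. Otherwise the integral is at most $|s|^{-2\al}\int_{|c|<2}|c|^{-2\al}dA(c)$, which is finite because $\al<1$. By Fubini's theorem, $|G|^2|cs+s'|^{-2\al}$ is then integrable on the unit polydisc for some $c\ne0$. Rescaling one variable $x_i$ with $N_i>0$ turns $cs$ into $s$, and only multiplies $G$ by a nonzero constant. The lemma follows.
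\msn
{\bf 2.3.~Proof of Theorem~1.} At a point $y\notin X_1\times X_2$, the hypothesis on $\Si$ gives $f(y)\ne0$ or $df(y)\ne0$, so the left-hand side of (1) is the unit ideal. So is the right-hand side: if, say, $f_1(y_1)\ne0$, take $\al_2>0$ small. Both sides of (2) vanish at $y$.
\sk
Now let $y\in X_1\times X_2$. At each point over $y$, the pull-back of $f$ by $\pi_1\times\pi_2$ has the form $s+s'$. The Taylor coefficients of the pull-back of $g\,\omega_1\wedge\omega_2$ are the numbers $\ell_1\ell_2g$, where $\ell_a$ is a coefficient on $R_a$. Thus Lemma~(2.2) says
$$J^{\al}=\{g\in R\mid\ell_1\ell_2g=0\,\,\,\hbox{whenever}\,\,\,w(\ell_1)+w(\ell_2)\les\al\}.
\leqno(2.3.1)$$
The inclusion $\supset$ in (1) is immediate from (2.1.1) and (2.3.1).
\sk
For the other inclusion, let $g\in J^{\al}$. We claim that for arbitrary functionals $\la_1,\la_2$,
$$\la_1\la_2g=0\q\hbox{if}\q\la_1(J_1^{\be})=0,\,\,\,\la_2(J_2^{\ga})=0,\,\,\,\be+\ga\les\al.
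\leqno(2.3.2)$$
Indeed, for a coefficient $\ell_2$ of weight $\les\ga$, we have $\ell_2g\in J_1^{\be}$ by (2.3.1) and (2.1.1). Hence $\ell_2\la_1g=0$. Using (2.1.1) again, we get $\la_1g\in J_2^{\ga}$, and the claim follows.
\sk
Fix $k\ges1$. Choose a basis $(e_{a,i})$ of $R_a/\mm_a^k$ and numbers $b_{a,i}\in(0,\infty]$ such that, for every $\be$, the image of $J_a^{\be}$ is spanned by the $e_{a,i}$ with $b_{a,i}>\be$. The dual basis consists of functionals $\la_{a,i}$ vanishing on $J_a^{\be}$ for $\be\ges b_{a,i}$. We have
$$g\equiv\sum_{i,j}\,(\la_{1,i}\la_{2,j}g)\,e_{1,i}e_{2,j}\q\hbox{mod}\,\,\,\mm_1^kR+\mm_2^kR.$$
By (2.3.2), only terms with $b_{1,i}+b_{2,j}>\al$ occur. For such a term we can write $\al=\al_1+\al_2$ with $0<\al_1<b_{1,i}$ and $0<\al_2<b_{2,j}$. So $g$ belongs to the right-hand side of (1) modulo $\mm_1^kR+\mm_2^kR$, for every $k$. Krull's intersection theorem now gives (1).
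\sk
It remains to prove (2). Write $J^{\al-}$ for $J^{\al-\ep}$ with $0<\ep\ll1$, and similarly $J_a^{\be-}$. Since the jumps lie in $\frac1m\Z$, formula (1) for $\al-\ep$ reads
$$J^{\al-}=\sum_{\be+\ga=\al}J_1^{\be-}\boxtimes J_2^{\ga-}.$$
By (1) and right-continuity, $J_1^{\be}\boxtimes J_2^{\ga-}$ and $J_1^{\be-}\boxtimes J_2^{\ga}$ lie in $J^{\al}$. So the map (2) is well defined and surjective. For fixed $\be+\ga=\al$, consider the projection
$$R\longrightarrow(R_1/J_1^{\be})\boxtimes(R_2/J_2^{\ga}).$$
It kills $J^{\al}$ by (1). It also kills the terms of the above sum with indices $(\be',\ga')\ne(\be,\ga)$, as then $\be'>\be$ or $\ga'>\ga$. On $\G(\be X_1)\boxtimes\G(\ga X_2)$ it induces the natural map, which is injective by the exactness of $\boxtimes$. Hence (2) is injective, and Theorem~1 is proved.
\msn
{\bf Remark~2.4.} Several devices in this section come from earlier work. Products of resolutions are used in \cite{DEL} and \cite{Mu}. The latter paper also reduces to monomials, and chooses bases adapted to the multiplier ideals. Fact (a) is the starting point of the analytic computation of monomial multiplier ideals, see \cite{Gu}. Averaging over $c$ is the familiar analytic form of Bertini's theorem. Functionals on Taylor series are used to study multiplier ideals in \cite{BGY}. The reason no vanishing theorem is needed here is that no sum of ideals is pushed forward from the resolution. Only the linear conditions (2.3.1) are brought down, one factor at a time, by (2.3.2).

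\end{document}
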